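\documentclass[pre,10pt,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact tail and diffusion exponents for a massive particle driven by multiplicative coloured L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A damped particle is subjected to an Ornstein-Uhlenbeck noise with the stability index $\alpha<2$. The noise intensity is bounded and falls like $|x|^{-\theta/\alpha}$. The problem is treated analytically for any positive mass and noise relaxation time. The tail of the distribution is derived together with its amplitude; its index is $q=\alpha+\min(\theta,\alpha)$. Hence the Stratonovich index $\alpha+\theta$ survives only for $\theta\le\alpha$, and inertia imposes the ceiling $2\alpha$. The variance is finite if and only if $q>2$. It then rises as $t^{2/q}$, up to logarithmic factors if $\theta\ge\alpha$. For $\theta>\alpha$ a trajectory has no single diffusion exponent: with probability one, the exponent of its maximal displacement oscillates for ever between $1/(\alpha+\theta)$ and $1/(2\alpha)$.
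\end{abstract}

\maketitle

\section{Introduction}

Transport with long jumps in a nonhomogeneous medium is often modelled by a Langevin equation with a multiplicative L\'evy noise \cite{sche,sro1}. Let the noise have the stability index $\alpha<2$ and the intensity $|x|^{-\theta/\alpha}$. If the particle is massless and the noise is white, the density has the tail $|x|^{-\mu}$, where $\mu$ depends on the interpretation of the equation \cite{sro1}. The It\^o rule gives $\mu=1+\alpha$. The Stratonovich rule, which for jumps should be understood in the Marcus sense \cite{che}, gives $\mu=1+\alpha+\theta$. In the latter case the variance is finite for $\alpha+\theta>2$ and rises as $t^{2/(\alpha+\theta)}$. Later studies extended this picture to asymmetric noise and to media with traps \cite{sro2}.

No such ambiguity arises when the particle has a mass and the noise has a finite relaxation time. This system was studied by Srokowski \cite{sro}, who solved the massless case and simulated the general one for $\alpha=1.5$, $\theta=2$. The measured slopes varied with the mass between the two values given above. The variance rose like $t^{0.68}$, independently of the mass if that was not too small, instead of the massless $t^{0.57}$. The new exponent was left unexplained. It was concluded that $\mu$ depends on the inertia and can be arbitrarily large.

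Analytical work on related systems concerns the limits in which the relaxation times vanish. For Gaussian noise the limiting equation depends on the ratio of those times \cite{kup,cer}. Li, Min and Wang \cite{li} found a similar crossover, between the It\^o and Marcus rules, for compound Poisson noise. Small-mass limits with white L\'evy noise are treated in Refs.\cite{liu,jin}. These results do not determine the tail or the diffusion law at a fixed mass and a fixed noise relaxation time.

In this paper we determine both, and we show that the system undergoes a transition at $\theta=\alpha$. The model and the results are presented in Sec.II. In Sec.III we analyse the response of the particle to a weak noise and to a large jump. The tail is derived in Sec.IV and the diffusion laws in Sec.V. Sec.VI contains the conclusions and a comparison with the simulations of Ref.\cite{sro}.

\section{Multiplicative noise with inertia}

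We consider the force-free system of Ref.\cite{sro},
\begin{equation}
\label{la}
m\dot v=-\beta v+\gamma G(x)\xi,\qquad \dot x=v,\qquad d\xi=-\gamma\xi\,dt+dL,
\end{equation}
where $0<m,\beta,\gamma<\infty$ and $\langle e^{ikL(t)}\rangle=\exp(-tK^\alpha|k|^\alpha)$, $0<\alpha<2$. The initial state is arbitrary and nonrandom. We put $s=\theta/\alpha>0$ and assume that $G$ is even, positive and continuously differentiable, with
\begin{equation}
\label{G}
\lim_{|x|\to\infty}|x|^sG(x)=1,\qquad |G'(x)|\le C(1+|x|)^{-1-s}.
\end{equation}
An example is $G=(1+x^2)^{-s/2}$. The solution then exists for all times, is unique and has the strong Markov property.

In Ref.\cite{sro} the power law was continued down to $x=0$. For $\theta\ge\alpha$ a cut-off is indispensable: since $|x|^{-s}$ is not integrable, a particle pushed into the origin would arrive with an infinite speed, see Eq.(\ref{en}) below. None of our exponents depends on the form of the cut-off.

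With $b=\beta/m$, $F=\gamma\xi/m$ and $Z=\gamma L/m$, the equations read
\begin{equation}
\label{sys}
\ddot x+b\dot x=G(x)F,\qquad dF=-\gamma F\,dt+dZ .
\end{equation}
The triple $(x,v,F)$ will be called the state. The jumps of $Z$ have a symmetric intensity $\nu(dz)$ with \cite{sam}
\begin{equation}
\nu(|z|>\lambda)=A\lambda^{-\alpha},\qquad A=\frac2\pi\Gamma(\alpha)\sin\frac{\pi\alpha}2\left(\frac{\gamma K}m\right)^\alpha .
\end{equation}
We define $\psi(u)=(1-e^{-bu})/b$ and, for $r\ge2$,
\begin{equation}
q=\alpha+\min(\theta,\alpha),\qquad
\Lambda(r)=\begin{cases}r^{1+s}&(\theta<\alpha)\\ r^2/\ln r&(\theta=\alpha)\\ r^2&(\theta>\alpha).\end{cases}
\end{equation}
It will turn out that $\Lambda(r)$ is the size of a jump which throws the particle from the origin to a distance of the order of $r$. For $\theta<\alpha$ we also need the positive solution of
\begin{equation}
\label{phi}
\varphi(u)=\int_0^u\psi(u-w)e^{-\gamma w}\varphi(w)^{-s}dw ;
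\end{equation}
its existence and uniqueness are shown in Sec.III B. For $\theta>\alpha$ we put $I_+(x)=\int_x^\infty G$ and $I_-(x)=\int_{-\infty}^xG$.

We will prove three results. The first one gives the tail. For every $t>0$,
\begin{equation}
\label{tail}
\lim_{r\to\infty}\Lambda(r)^\alpha P(|x(t)|>r)=A\times
\begin{cases}
\int_0^t\varphi(u)^{\alpha+\theta}du&(\theta<\alpha)\\[3pt]
2^\alpha\int_0^t\psi(u)^{2\alpha}du&(\theta=\alpha)\\[3pt]
2^{\alpha-1}\int_0^t\psi(t-u)^{2\alpha}\langle I_+(x(u))^\alpha+I_-(x(u))^\alpha\rangle du&(\theta>\alpha).
\end{cases}
\end{equation}
The limit is positive and finite. Thus the slope, understood through the cumulative distribution, is $\mu=1+q$, and a moment of the order $\delta>0$ is finite exactly when $\delta<q$.

The second result is the diffusion law. For $0<\delta<q$ and large $t$,
\begin{equation}
\label{mom}
\begin{array}{rcccll}
c&\le&t^{-\delta/q}\langle|x(t)|^\delta\rangle&\le&C&\quad(\theta<\alpha)\\[2pt]
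c(\ln t)^{-\alpha}&\le&t^{-\delta/q}\langle|x(t)|^\delta\rangle&\le&C(\ln t)^{\delta/2}&\quad(\theta=\alpha)\\[2pt]
c(\ln t)^{-C}&\le&t^{-\delta/q}\langle|x(t)|^\delta\rangle&\le&C&\quad(\theta>\alpha).
\end{array}
\end{equation}

The third result concerns the maximal displacement $X(t)=\max_{u\le t}|x(u)|$ along a single trajectory. With probability one,
\begin{equation}
\label{path}
\liminf_{t\to\infty}\frac{\ln X(t)}{\ln t}=\frac1{\alpha+\theta},\qquad
\limsup_{t\to\infty}\frac{\ln X(t)}{\ln t}=\frac1q .
\end{equation}
The two values coincide for $\theta\le\alpha$ and differ for $\theta>\alpha$.

The letters $c$ and $C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The constants depend on the parameters of the model. Those in Eq.(\ref{mom}) may also depend on $\delta$ and the initial state; those in Secs.III A and III C do not. The general facts we use (Doob's inequality, the compensation formula for Poisson jumps, the Borel-Cantelli lemma and L\'evy's zero-one law) can be found in Ref.\cite{kal}.

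\section{Response of the particle to the noise}

\subsection{Weak noise}

Let $H(x)=\int_0^xG$. For $R\ge2$ we have $H(R)\asymp R^2/\Lambda(R)$ and $\Lambda(R)\le CR^{1+s}$. We introduce two Lipschitz functions which are bounded uniformly in $R$,
\[
h_1(x)=R^sG(\max(|x|,R/2)),\qquad h_2(x)={\rm sgn}(x)\,H(\min(|x|,R))/H(R).
\]
Next, we write $F(u)=F(0)e^{-\gamma u}+\widetilde F(u)$ and measure the strength of the noise up to the time $t$ by
\begin{equation}
N_R(t)=\sup_{u\le t}|Z(u)|+\left(\int_0^t\widetilde F^2du\right)^{1/2}+\sum_{i=1,2}\sup_{u\le t}\left|\int_0^uh_i(x)\,dZ\right| .
\end{equation}
Since $h_i(x(u))$ is absolutely continuous in $u$, the integrals are defined for each trajectory separately.

We estimate $N_R$ by the usual truncation argument, cf. Ref.\cite{gin}. If the jumps larger than $\lambda'$ are removed, $Z$ becomes a martingale with the variance $C\lambda'^{2-\alpha}t$, and $\langle\widetilde F^2\rangle\le C\lambda'^{2-\alpha}$. The inequalities of Doob and Chebyshev give
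\begin{equation}
\label{n1}
P\big(N_R(t)\ge\lambda,\ \text{no jump in }[0,t]\text{ exceeds }\lambda'\big)\le Ct\lambda'^{2-\alpha}\lambda^{-2}.
\end{equation}
Taking $\lambda'=\lambda$ and adding the probability of a larger jump, we obtain
\begin{equation}
\label{n2}
P(N_R(t)\ge\lambda)\le Ct\lambda^{-\alpha}.
\end{equation}

Let $n=|F(0)|+N_R(t)$. For any path $Y$ with $Y(0)=0$ and any $k>0$, integration by parts yields
\begin{equation}
\label{parts}
\left|\int_0^ue^{-k(u-w)}dY(w)\right|\le2\sup_{w\le u}|Y(w)| .
\end{equation}
Therefore $|F|\le2n$ on $[0,t]$. Moreover, $\int_0^tF^2du\le Cn^2$.

Two deterministic estimates follow. The first one comes from the energy balance,
\begin{equation}
\label{en}
e^{2bu}v(u)^2=v(0)^2+2\int_0^ue^{2bw}F(w)\,dH(x(w)).
\end{equation}
The integral is equal to $[e^{2bw}FH]_0^u-\int_0^ue^{2bw}H\,[(2b-\gamma)F\,dw+dZ]$. We apply Eq.(\ref{parts}) to $Y=\int h_2\,dZ$ and find that, for $u\le t$,
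\begin{equation}
\label{vel}
v(u)^2\le v(0)^2+CH(R)\,n\qquad\text{if }X(u)\le R .
\end{equation}

The second estimate shows that a distant particle moves almost freely. Suppose that $|x|\ge R/2$ on an interval $[\sigma,\tau]\subset[0,t]$ and that $\eta=n/R^{1+s}\le1$. Then, for $u\in[\sigma,\tau]$,
\begin{equation}
\label{free}
|v(u)-v(\sigma)e^{-b(u-\sigma)}|\le C\eta R,\qquad
|x(u)-x(\sigma)-v(\sigma)\psi(u-\sigma)|\le C\eta\,(R+|v(\sigma)|).
\end{equation}
To prove this, note that
\[
|v(u)-v(\sigma)e^{-b(u-\sigma)}|\le CR^{-s}\int_\sigma^ue^{-b(u-w)}|F(w)|\,dw ,
\]
which gives the first inequality. For the second one we use the identities
\[
[bx+v]_\sigma^u=\int_\sigma^uGF\,dw,\qquad
\gamma\int_\sigma^uGF\,dw=\int_\sigma^uG\,dZ-[GF]_\sigma^u+\int_\sigma^uG'vF\,dw .
\]
In the second identity, the first two terms on the right are at most $CR^{-s}n=C\eta R$. By the above bound on $v$ and Young's convolution inequality, the last term is at most
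\[
CR^{-1-s}\left(|v(\sigma)|\,n+R^{-s}n^2\right)=C\left(\eta|v(\sigma)|+\eta^2R\right).
\]
Inserting the estimate of $v(u)$ into the first identity completes the proof of Eq.(\ref{free}). It has two consequences.

\emph{Confinement.} There is $\epsilon_0>0$ such that, if $|x(0)|\le R/2$, $|v(0)|\le bR/4$ and $n\le\epsilon_0\Lambda(R)$, then $|x|<R$ and $|v|\le CR$ on $[0,t]$.

Indeed, suppose that $|x|$ reaches $R$ for the first time at $\tau\le t$, and let $\sigma$ be the last earlier time with $|x|=R/2$. Eq.(\ref{vel}) gives $|v(\sigma)|\le bR/4+C\epsilon_0^{1/2}R$, and $\eta\le C\epsilon_0$. Then Eq.(\ref{free}) implies $R/2\le R/4+C\epsilon_0^{1/2}R$, which is false for small $\epsilon_0$. The bound on $v$ follows from Eq.(\ref{vel}). Combining confinement with Eq.(\ref{n2}), we obtain
\begin{equation}
\label{up}
P(X(t)\ge R)\le Ct\Lambda(R)^{-\alpha}
\end{equation}
for all $t>0$ and all $R$ above a threshold which depends only on the initial state.

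For the second consequence we fix a small $\epsilon_1\in(0,1)$ and call a state \emph{quiet} if $|x|\ge2$, $|v|\le\epsilon_1|x|$ and $|F|\le\epsilon_1|x|^{1+s}$.

\emph{Trapping.} There is $\kappa>0$ with the following property. If the initial state is quiet and $|x(0)|=r$, then with probability at least $1/2$ the inequalities $r/2\le|x|\le2r$, $|v|\le r$ and $|F|\le r^{1+s}$ hold throughout the time $\kappa r^{\alpha+\theta}$.

Indeed, for small $\kappa$ Eq.(\ref{n2}) gives $N_r(\kappa r^{\alpha+\theta})\le\epsilon_1r^{1+s}$ with probability at least $1/2$. Then $\eta\le2\epsilon_1$. As long as $|x|\ge r/2$, Eq.(\ref{free}) yields $|x(u)-x(0)|+|v(u)|\le C\epsilon_1r$, while $|F|\le4\epsilon_1r^{1+s}$. If $\epsilon_1$ is small enough, the level $r/2$ is never reached and all the inequalities hold.

\subsection{A single large jump}

Let $T>0$ and $x_*$ be fixed, let $z\to\infty$ and put $y=z^{1/(1+s)}$. We consider any sequence of solutions of $\ddot x+b\dot x=G(x)F$ on $[0,T]$ such that
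\begin{equation}
\label{hyp}
F(u)/z\to e^{-\gamma u}\ \text{uniformly},\qquad x(0)\le x_*,\qquad |x(0)|+|v(0)|=o(y).
\end{equation}
We will show that, for every $u\in(0,T]$,
\begin{equation}
\label{kick}
\frac{x(u)}V\to\chi(u),\qquad\frac{v(u)}V\to\dot\chi(u),\qquad
\begin{cases}
\chi=\varphi,\quad V=y&(s<1)\\
\chi=\psi,\quad V^2=2z\int_{x(0)}^{\sqrt z}G&(s\ge1).
\end{cases}
\end{equation}
In all cases $V\asymp\Lambda^{-1}(z)$. In this subsection the constants may depend on $T$ and $x_*$.

The first stage of the motion is the same for all $s$. We choose a level $\ell$ such that $y/\ln y\le\ell=o(y)$ and $|x(0)|+|v(0)|=o(\ell)$. Since $F>0$, the function $e^{bu}v(u)$ increases. Hence $v\ge-|v(0)|$ and $x>-\ell$. Before $x$ reaches $\ell$ the force exceeds $cz\ell^{-s}$, so that $x(u)\ge-\ell+cz\ell^{-s}u^2$. Therefore $x$ reaches $\ell$ at a time $\tau\le C(\ell/y)^{(1+s)/2}\to0$.

On $[0,\tau]$ we have $e^{2bu}F=z(1+o(1))$. The velocity changes its sign at most once, from negative to positive. If it does, Eq.(\ref{en}) at the turning point shows that $H(x)$ has decreased by only $O(v(0)^2/z)$. Afterwards $dH\ge0$, and Eq.(\ref{en}) yields
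\begin{equation}
\label{vtau}
v(\tau)^2=2z(1+o(1))\int_{x(0)}^\ell G+o(y^2),\qquad v(\tau)\ge0 .
\end{equation}

Let first $s\ge1$ and $J=\int_{x(0)}^{\sqrt z}G$. For $s>1$ we have $J\asymp1$, and the integral of $G$ from $\ell$ to $\sqrt z$, or to $CV$, is $o(1)$. For $s=1$ we have $J\asymp\ln z$, and these integrals are $O(\ln\ln z)$. In both cases they are $o(J)$. Since $y^2\le z=O(V^2)$, Eq.(\ref{vtau}) gives $v(\tau)/V\to1$. After the time $\tau$ we have $x(u)\ge\ell+cV(u-\tau)$, and the remaining impulse of the force is
\[
\int_\tau^TGF\,du\le\frac{Cz}V\int_\ell^{\ell+cVT}x^{-s}dx=\frac zV\,o(J)=o(V).
\]
Therefore $v(u)=Ve^{-b(u-\tau)}+o(V)$. As $\ell=o(V)$, Eq.(\ref{kick}) follows.

Let now $s<1$. Then $z\int_{x(0)}^\ell G\le Cy^{1+s}\ell^{1-s}=o(y^2)$, so $v(\tau)=o(y)$. The function $U(u)=x(\tau+u)/y$ is positive and increasing, with $U(0)\to0$ and $\dot U(0)\to0$. Because $x\ge\ell\to\infty$, it satisfies
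\[
U(u)=U(0)+\dot U(0)\psi(u)+\int_0^u\psi(u-w)(1+o(1))e^{-\gamma w}U(w)^{-s}dw .
\]
Monotonicity gives $U(u)\ge cu^2U(u)^{-s}$, that is, $U(u)\ge cu^a$ with $a=2/(1+s)$. Thus $U^{-s}\le Cu^{-sa}$, which is integrable since $sa<1$. Consequently the functions $\dot U$ are bounded and equicontinuous. By dominated convergence, every limit point of $U$ in $C^1$ is a positive solution of Eq.(\ref{phi}).

It remains to show that this solution is unique; we use a ratio argument of the type due to Thompson \cite{tho}. Any positive solution increases, so it exceeds $cu^a$ as above. Inserting this into Eq.(\ref{phi}), we bound it by $Cu^{2-sa}=Cu^a$. For two solutions there is therefore a smallest $k\ge1$ such that $k^{-1}\le\varphi_1/\varphi_2\le k$ on $(0,T]$. Eq.(\ref{phi}) improves $k$ to $k^s$, hence $k=1$. This proves Eq.(\ref{kick}). We also note that
\[
\dot\varphi(u)=\int_0^ue^{-b(u-w)}e^{-\gamma w}\varphi(w)^{-s}dw\to0\qquad(u\to\infty),
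\]
because $e^{-\gamma w}\varphi^{-s}$ is integrable on $(0,\infty)$.

\subsection{Leaps through the origin}

Let $B(\ell)$ be the set of states with $|x|\le\ell$, $|v|\le\ell$ and $|F|\le\ell^{1+s}$. We say that the particle \emph{lands at} $r$ when its state is quiet and $c_1r\le|x|\le C_1r$. The constants $c_1\le1\le C_1$, together with $T$ and $M\ge1$, can be chosen so that the following statement holds.

\emph{Leap.} Let $\ell\ge1$, $t\le\ell^{\alpha+\theta}$ and $\lambda\ge M\ell^{1+s}$. Suppose that at each time $u\le t$ the state belongs to $B(\ell)$ with probability at least $1/4$. Then the particle lands at $\Lambda^{-1}(\lambda)$ by the time $t+T$ with probability at least $ct\lambda^{-\alpha}$.

To prove it, we call a jump of $Z$ effective if its modulus lies in $[\lambda,2\lambda]$, it points towards the origin (to the right if $x=0$), and the preceding state lies in $B(\ell)$. While the state is in $B(\ell)$, effective jumps arrive at the rate $\omega=(1-2^{-\alpha})A\lambda^{-\alpha}/2$. For large $M$ we have $\omega t\le1/8$. If $\sigma$ is the time of the first effective jump, the compensation formula gives $P(\sigma\le t)\le\omega t$ and
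\[
P(\sigma\le t)=\omega\int_0^tP(\text{state in }B(\ell)\text{ at }u,\ \sigma\ge u)\,du\ge\omega t\left(\tfrac14-\omega t\right)\ge\frac{\omega t}8 .
\]

After a reflection, if necessary, $x(\sigma)\le0$ and $z=F(\sigma)\in[\lambda/2,3\lambda]$. With conditional probability at least $1/2$, the increments of $Z$ on $[\sigma,\sigma+T]$ are bounded by a constant which depends only on $T$. On this event the conditions (\ref{hyp}), with $x_*=0$, hold along every sequence with $M\to\infty$. Hence $x(\sigma+T)/V$ and $v(\sigma+T)/V$ are uniformly close to $\chi(T)$ and $\dot\chi(T)$ for large $M$, and $V\asymp\Lambda^{-1}(\lambda)$.

We first fix $T$ so large that $\dot\chi(T)<\epsilon_1\chi(T)$ and, if $s<1$, also $e^{-\gamma T}<\epsilon_1\varphi(T)^{1+s}$. For $s\ge1$ the condition on $F$ is automatic, since $z/V^{1+s}\to0$. Then we take $M$ large. The state at $\sigma+T$ is quiet and $x\asymp\Lambda^{-1}(\lambda)$, as required.

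For $\theta>\alpha$, trapping and leaps can be iterated. We put
\begin{equation}
\label{map}
\rho=\frac{1+s}2=\frac{\alpha+\theta}{2\alpha}>1,\qquad r^+=Dr^\rho,\qquad D=M^{1/2}(2C_1)^\rho .
\end{equation}

\emph{Step.} There is $p>0$ such that, for all large $r$, a particle which has landed at $r$ lands at $r^+$ within a further time $r^{\alpha+\theta}$ with probability at least $p$.

Indeed, by trapping, the state remains in $B(\ell)$, $\ell=2C_1r$, during the time $t=\min(\kappa c_1^{\alpha+\theta},1/2)\,r^{\alpha+\theta}$ with probability at least $1/2$. We apply the leap with $\lambda=M\ell^{1+s}=(r^+)^2$. The product $t\lambda^{-\alpha}$ does not depend on $r$, and $t+T\le r^{\alpha+\theta}$ for large $r$.

\section{Tail of the distribution}

We derive Eq.(\ref{tail}) by the method of a single big jump, familiar from the theory of heavy-tailed stochastic integrals \cite{hul}. The nonlinear effect of that jump is supplied by Eq.(\ref{kick}). We fix $t$ and $\epsilon\in(0,1)$, put $\lambda=\Lambda(r)$, and call a jump big if its modulus exceeds $\epsilon\lambda$.

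For large $r$, confinement shows that $|x(t)|>r$ requires $N_r(t)\ge\epsilon_0\lambda/2$. By Eq.(\ref{n1}), the probability that this happens without a big jump is at most $Ct\epsilon^{2-\alpha}\lambda^{-\alpha}$. Two or more big jumps have the probability $O(\lambda^{-2\alpha})$.

It remains to consider exactly one big jump, of the size $\lambda\zeta$ at the time $u$. The small jumps are independent of it, and their sum coincides with a full copy of $Z$ on $[0,t]$ with probability $1-O(\lambda^{-\alpha})$. Let $x^{u,z}$ be the solution driven by $Z$ with an additional jump $z$ at the time $u$. By the scaling of $\nu$, the one-jump contribution to $\lambda^\alpha P(|x(t)|>r)$ equals
\begin{equation}
\label{one}
\int_0^tdu\int_{|\zeta|>\epsilon}\nu(d\zeta)\,P\big(|x^{u,\lambda\zeta}(t)|>r\big)+o(1).
\end{equation}

For a fixed path of $Z$, the conditions (\ref{hyp}) hold on $[u,t]$, after a reflection if $\zeta<0$. Eq.(\ref{kick}) yields
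\[
\frac{|x^{u,\lambda\zeta}(t)|}r\to
\begin{cases}
|\zeta|^{1/(1+s)}\varphi(t-u)&(s<1)\\
(2|\zeta|)^{1/2}\psi(t-u)&(s=1)\\
[2|\zeta|I_\pm(x(u))]^{1/2}\psi(t-u)&(s>1),
\end{cases}
\]
where $\pm$ is the sign of $\zeta$. For $s=1$ we used $V^2\sim z\ln z\sim2|\zeta|r^2$.

The measure in Eq.(\ref{one}) is finite, and the above limit equals 1 only for a null set of $\zeta$. Hence we may let $r\to\infty$ by bounded convergence. Then we let $\epsilon\to0$, which removes the contribution without big jumps. Integration over $\zeta$, with $\nu(\pm\zeta>w)=Aw^{-\alpha}/2$, produces Eq.(\ref{tail}).

The origin of the transition is now apparent. For $\theta>\alpha$ the integral of $G$ converges, so a jump $z$ can supply only a kinetic energy of the order of $z$. The particle then coasts over a distance of the order of $z^{1/2}$. This is much farther than the distance $z^{1/(1+s)}$ covered by a massless particle.

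\section{Diffusion}

\subsection{Moments}

We define $r_t$ by $\Lambda(r_t)=t^{1/\alpha}$. Thus $r_t=t^{1/q}$ for $\theta\ne\alpha$, and $r_t\asymp t^{1/q}(\ln t)^{1/2}$ for $\theta=\alpha$. For $\delta<q$ and large $t$, Eq.(\ref{up}) gives
\[
\langle X(t)^\delta\rangle\le r_t^\delta+Ct\int_{r_t}^\infty r^{\delta-1}\Lambda(r)^{-\alpha}dr\le Cr_t^\delta .
\]
These are the upper bounds in Eq.(\ref{mom}).

For $\theta\le\alpha$ the lower bound requires one leap. By confinement and Eq.(\ref{n2}), the state remains in $B(\ell)$ up to the time $t$ with probability at least $1/2$ if $\ell=Cr_t$ with a large $C$. We may also assume that $t\le\ell^{\alpha+\theta}$. Let $\lambda=M'\ell^{1+s}$ with a constant $M'\ge M$. The leap, applied to the interval $[0,t-T]$, shows that the particle lands at $r=\Lambda^{-1}(\lambda)$ by the time $t$ with probability at least $ct\lambda^{-\alpha}$.

The subsequent trapping time is $\kappa(c_1r)^{\alpha+\theta}\ge c\lambda^\alpha$, which exceeds $t$ if $M'$ is large. By the strong Markov property,
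\[
P(|x(t)|\ge c_1r/2)\ge ct\lambda^{-\alpha}.
\]
Here $r\ge ct^{1/q}$. Moreover, $\lambda\asymp t^{1/\alpha}$ for $\theta<\alpha$ and $\lambda\asymp t^{1/\alpha}\ln t$ for $\theta=\alpha$. This yields the first two lower bounds.

For $\theta>\alpha$ we use a chain of leaps, constructed backwards from its end. Let $r_*$ be a large constant, such that the step applies and $(r^+)^{2\alpha}\ge2r^{2\alpha}$ for $r\ge r_*$. We start from $(t/4)^{1/(2\alpha)}$ and invert the map (\ref{map}) as long as the result is at least $r_*$. This produces levels $R_0<\dots<R_j$ with
\[
R_{k+1}=R_k^+,\qquad r_*\le R_0<Dr_*^\rho,\qquad R_j=(t/4)^{1/(2\alpha)}.
\]
Since $\ln R_j\ge\rho^j\ln R_0$, their number satisfies $j\le C\ln\ln t$.

There is a fixed $\ell\ge1$ such that the state remains in $B(\ell)$ during the first unit of time with probability at least $1/4$. We take $r_*^2\ge M\ell^{1+s}$. The leap with $\lambda=R_0^2$ then brings the particle to $R_0$ by the time $1+T$, with a probability bounded below independently of $t$. Next, with probability at least $p^j$, it performs all the $j$ steps, in a total time not longer than
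\[
\sum_{k<j}R_k^{\alpha+\theta}\le\sum_{k<j}R_{k+1}^{2\alpha}\le2R_j^{2\alpha}=t/2 .
\]
Finally, with probability at least $1/2$ it is trapped for the time $\kappa(c_1R_j)^{\alpha+\theta}=ct^\rho$, which exceeds $t$. Consequently,
\begin{equation}
P\big(|x(t)|\ge ct^{1/(2\alpha)}\big)\ge cp^j\ge c(\ln t)^{-C},
\end{equation}
and the proof of Eq.(\ref{mom}) is complete.

\subsection{Individual trajectories}

Eq.(\ref{up}) and the Borel-Cantelli lemma, applied at $t=2^k$, show that with probability one
\begin{equation}
\label{asup}
\limsup_{t\to\infty}\ln X(t)/\ln t\le1/q .
\end{equation}

For a bound from below, suppose that $|x|\le R$ on a unit time interval on which $F$ has a constant sign and $|F|\ge f$. We integrate Eq.(\ref{sys}) against a fixed smooth function $g\ge0$ with a unit integral, supported inside that interval. This gives
\[
cfR^{-s}\le\left|\int(\ddot g-b\dot g)\,x\,du\right|\le CR .
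\]
Hence such an interval cannot exist if $f=C'R^{1+s}$ with a large constant $C'$.

On the other hand, $F(k+1)-e^{-\gamma}F(k)$ is a symmetric stable variable independent of the past. Whatever the past, $|F(k+1)|\ge2e^\gamma f$ with probability at least $cf^{-\alpha}$. For large $f$, with conditional probability at least $1/2$ the new noise changes $F$ by less than $f$ during $[k+1,k+2]$, and this interval is then of the excluded kind. Therefore, for large $R$,
\[
P(X(t)\le R)\le\exp\left(-c\lfloor t/2\rfloor R^{-\alpha-\theta}\right).
\]
The Borel-Cantelli lemma yields $\liminf\ln X(t)/\ln t\ge1/(\alpha+\theta)$. This proves Eq.(\ref{path}) for $\theta\le\alpha$.

Let $\theta>\alpha$. We must show that both bounds are attained. We begin by noting that the distributions of $v(u)$ and $F(u)$ are tight, uniformly in $u$. Indeed, $F(u)$ is a bounded term plus a stable variable with a bounded scale. By Eq.(\ref{parts}), for $\delta<\min(\alpha,1)$ the average of $\sup|F|^\delta$ over a unit interval is bounded, uniformly in the position of that interval. Since $|v(u)|\le|v(0)|+C\int_0^ue^{-b(u-w)}|F|\,dw$, summation over unit intervals shows that $\langle|v(u)|^\delta\rangle$ is bounded as well. Thus, if $R$ is large enough for the given initial state, then at each time $|v|\le\epsilon_1R$ and $|F|\le\epsilon_1R^{1+s}$ with probability at least $3/4$.

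There are two possibilities. If $P(|x(u)|\ge R)\ge1/2$ for some $u\le R^{\alpha+\theta}$, then with probability at least $1/4$ the state at that time is quiet and $|x|\ge R$. Otherwise, at every $u\le R^{\alpha+\theta}$ the state lies in $B(R)$ with probability at least $1/4$. Then the leap with $\lambda=MR^{1+s}$ leads, with probability at least $cM^{-\alpha}$, to a quiet state with $|x|\ge c_1\lambda^{1/2}\ge R$. In both cases, with a probability bounded below, there is a stopping time not later than $2R^{\alpha+\theta}$ at which the state is quiet and $r=|x|\ge R$.

From that time we apply one step and then trapping. We obtain an event $E_R$ on which, for some $r\ge R$, the particle lands at $r^+$ by the time $3r^{\alpha+\theta}$ and then keeps $|x|\le2C_1r^+$ for the time $t'=\kappa(c_1r^+)^{\alpha+\theta}$. For all large $R$ we have $P(E_R)\ge p'$, where $p'>0$ depends neither on $R$ nor on the initial state. Hence, with probability at least $p'$, the event $E_R$ occurs for infinitely many integers $R$.

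Along such a sequence $X(3r^{\alpha+\theta})\ge cr^\rho$. The upper limit in Eq.(\ref{path}) is then at least $\rho/(\alpha+\theta)=1/(2\alpha)$. Moreover, by Eq.(\ref{asup}),
\[
X(t')\le\max\{X(3r^{\alpha+\theta}),\,2C_1r^+\}\le r^{\rho+o(1)},\qquad t'\asymp r^{\rho(\alpha+\theta)},
\]
so the lower limit is at most $1/(\alpha+\theta)$.

Let $E$ be the event that Eq.(\ref{path}) holds. We have shown that $P(E)\ge p'$ for every initial state. Since $X(t)\to\infty$, this event is not affected by a shift of the time origin. By the Markov property, its conditional probability, given the history up to any time $u$, is at least $p'$. According to L\'evy's zero-one law, this conditional probability converges to the indicator of $E$ as $u\to\infty$. Hence $P(E)=1$.

\section{Summary and conclusions}

We have determined the tail and the diffusion exponent for a massive particle driven by a coloured multiplicative L\'evy noise, for all $\alpha<2$ and $\theta>0$. The slope is $\mu=1+\alpha+\min(\theta,\alpha)$ for every positive mass and noise relaxation time; these parameters enter only the amplitude. In particular, $\mu\le1+2\alpha<5$, so the arbitrarily steep tails of the massless theory do not survive the inertia. The fourth moment always diverges, and for $\alpha\le1$ so does the variance, however fast the algebraic decay of the noise intensity. The variance is finite exactly when $\alpha>1$ and $\theta>2-\alpha$, and the motion is then subdiffusive.

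For $\theta>\alpha>1$ the variance is $t^{1/\alpha+o(1)}$, independently of $\theta$, $m$ and $\gamma$. The parameters of Ref.\cite{sro}, $\alpha=1.5$ and $\theta=2$, belong to this regime. Our exponent $2/3$ is close to the value $0.68$ measured there, and it accounts for the observed independence of the mass. The comparison is only indicative, since those simulations covered a finite time and used no explicit cut-off.

For the same parameters the asymptotic slope is $\mu=4$. With a bounded intensity, slopes which vary with the mass can therefore hold only over a finite range of $x$. In particular, the It\^o slope is never the asymptotic one at a finite $\gamma$. The limits $m\to0$ and $|x|\to\infty$ do not commute for $\theta>\alpha$: the amplitude in Eq.(\ref{tail}) is at most a constant times $t(\gamma Km/\beta^2)^\alpha$, and it vanishes with the mass.

Individual trajectories behave differently on the two sides of the transition. For $\theta\le\alpha$ they have a single growth exponent. For $\theta>\alpha$ a particle at a distance $r$ can be thrown through the origin to a distance of the order of $r^{(\alpha+\theta)/(2\alpha)}$, where it waits much longer than the whole preceding time. Such leaps recur for ever. As a result, the massless exponent $1/(\alpha+\theta)$ is only the lower limit in Eq.(\ref{path}), whereas the moments follow the upper one. The precise logarithmic factors in Eq.(\ref{mom}) for $\theta\ge\alpha$ are not determined by the present analysis.

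\end{document}
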